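\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\fk}{\mathfrak k}\newcommand{\fh}{\mathfrak h}\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\fn}{\mathfrak n}\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\const}{\mathrm{const}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}

\title[Unitarity of the BKS pairing]{The holomorphic Peter--Weyl theorem for normal homogeneous spaces and the unitarity of the Blattner--Kostant--Sternberg pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

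\begin{abstract}
Let $X=K/H$ be a compact normal homogeneous space of dimension $n$. For each value $t>0$ of Planck's constant, half-form quantization of $\mathrm T^*X\cong K^\C/H^\C$ yields a Hilbert space $\cH_t$ of holomorphic functions. We prove that

(i) $\cH_t$ has a Peter--Weyl decomposition, with two-sided norm estimates that are uniform in the highest weight;

(ii) the Blattner--Kostant--Sternberg pairing map, multiplied by $(4\pi t)^{-n/4}$, is an isomorphism from $\cH_t$ onto $L^2(X)$ that changes norms by a factor of at most $e^{Ct}$;

(iii) for any single value of $t$, this map is a multiple of a unitary map if and only if $X$ is locally isometric to a compact Lie group with a bi-invariant metric.

This answers a question of Hall. It also extends Sz\H oke's theorem on the projective flatness of quantization from irreducible symmetric spaces to all simply connected compact normal homogeneous spaces.
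\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a compact connected Lie group with a bi-invariant metric. Its cotangent bundle carries the vertical polarization and, through the polar decomposition of $K^\C$, a K\"ahler polarization. Hall \cite{Hall02} proved that the Blattner--Kostant--Sternberg (BKS) pairing map between the two half-form Hilbert spaces is a multiple of a unitary map. Huebschmann \cite{Hu} derived this fact, together with a holomorphic Peter--Weyl theorem, from Kirillov's character formula. The two polarizations and the pairing exist over every normal homogeneous space $X=K/H$. Hall \cite[\S1.3]{Hall02} left open whether the pairing map is unitary when $X$ is a symmetric space, and the introduction of \cite{Hu} raises the same issue for homogeneous spaces.

We settle this issue for all compact normal homogeneous spaces and all values of Planck's constant $t$. Theorem 1.5 extends the holomorphic Peter--Weyl theorem to $X$. It shows that {\sl the pairing map is always a bounded isomorphism and is unitary up to an error $O(t)$ in operator norm}. Theorem 1.6 shows that {\sl exact unitarity, for even one value of $t$, forces $X$ to be locally a group}. We do not assume that $X$ is symmetric, irreducible or simply connected, and the representations of $K$ may occur in $L^2(X)$ with unbounded multiplicities.

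The proofs start from Kirillov's formula on $K$, which gives an exact integral formula on $X$. The BKS density is the Laplace approximation to the density in that formula. A convexity estimate makes the approximation uniform (Section 3). For large highest weights its error is governed by a function $b$ on a conic open subset of the tangent space, and unitarity forces $b=0$ (Section 4). Near a singular orbit of the isotropy representation, $b$ is governed by an integral attached to the slice (Section 5). If $X$ is not locally a group, then one of three kinds of slices occurs (Section 7), and for each of them $b\neq0$ (Section 6). For two of the three kinds this comes down to the irrationality of $\sqrt3$ and $\sqrt2$.

The closest earlier work is that of Lempert and Sz\H oke. They assembled the spaces $\cH_t$ into a field of Hilbert spaces and proved that the field is flat for groups \cite{LS14}. They showed that it is not projectively flat for any simply connected rank one symmetric space other than $S^3$ \cite{LS15}. Sz\H oke \cite{Sz17} then proved that, among irreducible simply connected compact symmetric spaces, projective flatness characterizes the groups. Projective flatness is a condition on all values of $t$ at once, and the proof in \cite{Sz17} compares the limits $t\to0$ and $t\to\infty$ by means of spherical functions and the $c$-function. It implies unitarity of the pairing map up to a factor, so Theorem 1.6 contains Sz\H oke's theorem (Section 8). Non-unitary BKS pairings for other polarizations were found by Rawnsley \cite{Ra} and Lisiecki \cite{Li}. Unitary transforms for $K/H$ built from heat kernel measures, in place of the half-form measure, are due to Hall \cite{Hall94} and Stenzel \cite{St}.

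Some of our tools have close precedents. Hall and Kirwin \cite{HK} use Laplace's method along complexified orbits to prove asymptotic unitarity of half-form reduction on compact K\"ahler manifolds; our function $b$ is the next coefficient in an expansion of that kind. Lemma 3.2 is a self-concordance estimate, related to those of \cite{Ba,HNW}. For symmetric $X$, Lemma 3.1 is closely related to the heat kernel bounds of \cite{AJ}. We do not treat the non-homogeneous manifolds whose adapted complex structure is defined on the whole cotangent bundle.

\section{The Peter--Weyl decomposition and the pairing map}

Let $K$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\fk$, and let $H$ be a closed subgroup. Let $\fp=\fk\ominus\fh$ be the orthogonal complement of $\fh$, and let $P$ and $Q$ be the orthogonal projections onto $\fp$ and $\fh$. Give $X=K/H$ the quotient metric, and let $n=\dim X\ge1$. For $Y\in\fk$ the operator $A_Y=\ad(iY)$ on $\fk^\C$ is hermitian. With $f(x)=\frac x2\coth\frac x2\ge1$, put
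\[
J_K(Y)=\det\frac{\sinh(A_Y/2)}{A_Y/2},\qquad F_Y=Qf(A_Y)|_{\fh},\qquad J(Y)=J_K(Y)\det F_Y, \tag{1.1}
\]
the last two for $Y\in\fp$. We write $J_{K/H}$ for $J$ when the pair has to be specified.

The map $(x,Y)\mapsto xe^{iY}H^\C$ identifies $\mathrm T^*X=K\times_H\fp$ with $X^\C=K^\C/H^\C$. The resulting complex structure is the adapted one, with K\"ahler potential $|Y|^2$ \cite{Sz98}. Let $dx$ be Haar measure of mass one. For $t>0$, the half-form Hilbert space $\cH_t$ consists of the holomorphic functions $\Phi$ on $X^\C$ for which
\[
\|\Phi\|_t^2=\int_K\int_\fp|\Phi(xe^{iY})|^2e^{-|Y|^2/t}J(2Y)^{1/2}\,dY\,dx \tag{1.2}
\]
is finite. The normalized BKS pairing map to $L^2(X)$ is given on representative functions by
\[
(B_t\Phi)(xH)=(4\pi t)^{-n/4}\int_\fp\Phi(xe^{iY})e^{-|Y|^2/2t}J(Y)^{1/2}\,dY. \tag{1.3}
\]
The two half-form factors are computed in Section 2. For trivial $H$ these are the formulas of \cite{Hall02,Hu}. If $X$ is not orientable, half-forms are to be read as half-densities.

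Choose a Cartan subalgebra $\ft$ of $\fk$ and a dominant chamber. We regard weights as elements of $\ft$, so that $iZ$ acts by $\langle\lambda,Z\rangle$ on a vector of weight $\lambda$. Let $\rho$ be half the sum of the positive roots, and let $\hat Y$ be the dominant conjugate of $Y\in\fk$. Let $V_\lambda$ be the irreducible unitary representation with highest weight $\lambda$, and let $d_\lambda=\dim V_\lambda$. The representative functions on $X^\C$ are the sums of functions $\Phi_{\psi,v}(q)=\psi(qv)$, with $\psi\in V_\lambda^*$ and $v\in V_\lambda^H$. Define positive operators $D_{t,\lambda}$ on $V_\lambda^H$ by
\[
D_{t,\lambda}v=\int_\fp e^{iY}v\;w_t(Y)\,dY,\qquad w_t(Y)=(2\pi t)^{-n/2}J(Y)^{1/2}e^{-|Y|^2/2t}. \tag{1.4}
\]

\begin{stmt}{Theorem 1.5 [Holomorphic Peter--Weyl theorem]}
There is a constant $C$, depending only on $K$, $H$ and the inner product, such that the following hold for all $t>0$.

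{\rm(i)} The representative functions are dense in $\cH_t$. The space $\cH_t$ is the orthogonal sum of the isotypical summands $V_\lambda^*\otimes V_\lambda^H$, and
\[
\|\Phi_{\psi,v}\|_t^2=(\pi t)^{n/2}d_\lambda^{-1}|\psi|^2\langle D_{2t,\lambda}v,v\rangle .
\]

{\rm(ii)} For every $\lambda$, we have $e^{-Ct}\le e^{-t|\lambda+\rho|^2/2}D_{t,\lambda}\le e^{Ct}$.

{\rm(iii)} The map $B_t$ extends to a $K$-equivariant isomorphism from $\cH_t$ onto $L^2(X)$, and
\[
e^{-2Ct}\|\Phi\|_t\le\|B_t\Phi\|\le e^{2Ct}\|\Phi\|_t .
\]
\end{stmt}

\begin{stmt}{Theorem 1.6 [Unitarity]}
The following conditions are equivalent.

{\rm(i)} For some $t>0$, the map $B_t$ is a constant multiple of an isometry on the sum of all but finitely many isotypical summands.

{\rm(ii)} For every $t>0$, the map $B_t$ is unitary.

{\rm(iii)} As an $\fh$-module, $\fp$ is isomorphic to the sum of a semisimple ideal of $\fh$ and a trivial module.

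{\rm(iv)} $X$ is locally isometric to a compact Lie group with a bi-invariant metric.
\end{stmt}

For example, for non-abelian $K$, the pairing map is never a multiple of a unitary map over the flag manifold of $K$. The same holds over $(K\times K\times K)/\operatorname{diag}K$, although this space is diffeomorphic to a group.

Below, $C$ and $c$ denote positive constants that may change from line to line.

\section{The reduction to Kirillov's formula}

Put $(xe^{iY})^*=e^{iY}x^{-1}$ for $x\in K$ and $Y\in\fk$. The group $K^\C$ acts on $\cP_K=\exp(i\fk)$ by $p\mapsto qpq^*$. Give $\cP_K$ the invariant metric for which the distance from $1$ to $e^{iY}$ is $|Y|$. It is a symmetric space of non-positive curvature, with volume element $J_K(Y)\,dY$.

\begin{stmt}{Lemma 2.1}
The map $(Z,Y)\mapsto e^{iZ/2}e^{iY}e^{iZ/2}$ is a diffeomorphism from $\fh\times\fp$ onto $\cP_K$. In these coordinates the volume element is $J_H(Z)J(Y)\,dZ\,dY$.
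\end{stmt}

\begin{proof}
The map is the normal exponential map of the totally geodesic submanifold $\cP_H$, and hence is a diffeomorphism (Mostow's decomposition). By $H^\C$-invariance it suffices to compute the Jacobian at $Z=0$. Put $A=A_Y$. The differential there, translated to the point $1$ by $e^{-iY/2}$, is
\[
(Z',Y')\longmapsto\cosh(A/2)Z'+\frac{\sinh(A/2)}{A/2}Y'.
\]
Its determinant is $J_K(Y)\det(f(A)Q+P)=J(Y)$.
\end{proof}

For $q=xe^{iY}h$ with $h\in H^\C$, we have $q^*q=h^*e^{2iY}h$. So the invariant measure on $X^\C$ has density $J(2Y)$ relative to Liouville measure. The invariant holomorphic volume form restricts to a fibre of $\mathrm T^*X$ with density
\[
\det\Big(P\,\frac{1-e^{-A}}{A}\Big|_{\fp}\Big)=J_K(Y)\det\big(Q(f(A)+A/2)|_\fh\big)=J(Y).
\]
Here we used Jacobi's identity for complementary minors and the relation $QA_YQ=0$, which holds because $Y\perp[\fh,\fh]$. The half-form factors in (1.2) and (1.3) are the square roots of these two densities, as in \cite{Hall02}. The last formula also shows that $J(Y)$ is the Jacobian of the exponential map of $X$, continued to $iY$.

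Let $M\subset H$ be a closed connected subgroup. If a function $\varphi$ on $\cP_H$ is invariant under $M^\C$, the formula for the invariant measure gives
\[
\int_{H^\C/M^\C}\varphi(h^*h)\,dh=\const\int_{\fh\ominus\fm}\varphi(e^{iZ})J_{H/M}(Z)\,dZ. \tag{2.2}
\]

Since $J(Y)\le e^{C|Y|}$, representative functions lie in $\cH_t$. Schur's orthogonality relations and the substitution $Y\mapsto Y/2$ in (1.2) give
\[
\|\Phi_{\psi,v}\|_t^2=\frac{(\pi t)^{n/2}|\psi|^2}{d_\lambda}\langle D_{2t,\lambda}v,v\rangle,\qquad
\|B_t\Phi_{\psi,v}\|^2=\frac{(\pi t)^{n/2}|\psi|^2}{d_\lambda}|D_{t,\lambda}v|^2. \tag{2.3}
\]
They also show that, in both spaces, different $\lambda$'s and orthogonal $\psi$'s give orthogonal functions. In particular, $B_t$ is unitary precisely when $D_{t,\lambda}^2=D_{2t,\lambda}$ for all $\lambda$.

We take from \cite[Lemma 6.4]{Hu} the following consequence of Kirillov's character formula: for $v\in V_\lambda$,
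\[
(2\pi t)^{-\dim K/2}\int_\fk e^{iY}v\;J_K(Y)^{1/2}e^{-|Y|^2/2t}\,dY=e^{t|\lambda+\rho|^2/2}v. \tag{2.4}
\]
For $Y,Z\in\fk$ define $Y_Z\in\fk$ by $e^{iY_Z}=e^{iZ/2}e^{iY}e^{iZ/2}$. For $Y\in\fp$ put
\[
R_t(Y)=\frac{(\det F_Y)^{1/2}}{(2\pi t)^{\dim H/2}}\int_\fh\Big(\frac{J_K(Y)}{J_K(Y_Z)}\Big)^{1/2}e^{-(|Y_Z|^2-|Y|^2)/2t}J_H(Z)\,dZ. \tag{2.5}
\]
This function is $\Ad(H)$-invariant. Regard (2.4) as an integral over $\cP_K$ and use the coordinates of Lemma 2.1. Since $H^\C$ fixes $V_\lambda^H$, we obtain
\[
\int_\fp\langle e^{iY}v,v'\rangle R_t(Y)w_t(Y)\,dY=e^{t|\lambda+\rho|^2/2}\langle v,v'\rangle,\qquad v,v'\in V_\lambda^H. \tag{2.6}
\]

\section{The boundedness of the pairing map}

Theorem 1.5 will follow from a comparison of (1.4) with (2.6).

\begin{stmt}{Lemma 3.1}
There is a constant $C$ such that $e^{-Ct}\le R_t(Y)\le e^{Ct}$ for all $t>0$ and all $Y\in\fp$.
\end{stmt}

The proof uses the following estimates, whose constants do not depend on $Y$.

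\begin{stmt}{Lemma 3.2}
For $Y,Z\in\fk$, let $\phi(s)=\frac12|Y_{sZ}|^2$ and $\psi(s)=\log J_K(Y_{sZ})$. Then $\phi'=\langle Y_{sZ},Z\rangle$ and $\phi''=\langle f(A_{Y_{sZ}})Z,Z\rangle\ge|Z|^2$. Moreover,
\[
|\phi'''|\le C|Z|\phi'',\qquad|\phi''''|\le C|Z|^2\phi'',\qquad|\psi'|\le C|Z|,\qquad|\psi''|\le C\phi''.
\]
\end{stmt}

\begin{proof}
Put $A=A_{Y_{sZ}}$. The differential computed in Lemma 2.1 gives $\frac d{ds}Y_{sZ}=f(A)Z$. The symmetric operator $f(A)$ fixes the centralizer of $Y_{sZ}$ pointwise, and the formulas for $\phi'$ and $\phi''$ follow.

We have $\Psi(Y):=\log J_K(Y)=\tr\chi(A_Y)$, where $\chi(x)=\log\frac{\sinh(x/2)}{x/2}$ has bounded first and second derivatives. So $\nabla\Psi$ and $\nabla^2\Psi$ are bounded. By invariance, $\nabla\Psi(Y)$ centralizes $Y$, and $\nabla^2\Psi(Y)$ commutes with $A_Y$. Thus $\psi'=\langle\nabla\Psi,Z\rangle$ and $\psi''=\langle\nabla^2\Psi\,f(A)Z,Z\rangle$ satisfy the stated bounds.

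The function $\phi$ is a sum of contributions from the centre and the simple ideals of $\fk$, and the centre contributes a quadratic polynomial. We may therefore assume that $\phi$ is a positive multiple of $\tr A^2$. Differentiating twice in $x$ verifies the identity
\[
\frac{x^2}2=\int_\R\Big(\log\frac{e^u+e^x}{e^u+1}-\frac{x}{e^u+1}\Big)du .
\]
Since $\tr A=0$, it gives
\[
\tfrac12\tr A^2=\int_\R\log\frac{\det(e^u+e^{sA_Z/2}e^{A_Y}e^{sA_Z/2})}{(e^u+1)^{\dim K}}\,du .
\]
Expand the determinant into principal minors in an orthonormal eigenbasis of $A_Z$. It becomes a sum of exponentials $e^{s\mu}$ with positive coefficients and $|\mu|\le C|Z|$. The $j$-th derivative of its logarithm is therefore the $j$-th cumulant $\kappa_j$ of a probability measure on $[-C|Z|,C|Z|]$. Hence $|\kappa_3|\le2C|Z|\kappa_2$ and $|\kappa_4|\le7C^2|Z|^2\kappa_2$. As $\kappa_2$ decays exponentially in $|u|$, locally uniformly in $s$, we may differentiate under the integral sign. This gives the remaining two bounds.
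\end{proof}

It follows that $e^{-C|Z|s}\le\phi''(s)/\phi''(0)\le e^{C|Z|s}$ for $s\ge0$. Integrating twice, we find for $Y\perp Z$ that
\[
\tfrac12\big(|Y_Z|^2-|Y|^2\big)\ \ge\ \max\Big\{\tfrac12|Z|^2,\ c\,\frac{\langle f(A_Y)Z,Z\rangle}{1+|Z|}\Big\}. \tag{3.3}
\]

\begin{proof}[Proof of Lemma 3.1]
Substitute $z=F_Y^{1/2}Z$ in (2.5), so that $|Z|\le|z|$. We get
\[
R_t(Y)=(2\pi t)^{-\dim H/2}\int_\fh a(z)e^{-\phi(z)/t}\,dz .
\]
By Lemma 3.2 and (3.3), we have $|\log a|\le C|Z|$, $\phi\ge\frac12|Z|^2$ and $\phi\ge c|z|^2/(1+|z|)$. For $|z|\le1$, Lemma 3.2 also gives
\[
\phi=\tfrac12|z|^2+\phi_3(z)+O(|z|^4),\qquad a=1+a_1(z)+O(|z|^2).
\]
Here $\phi_3$ is a cubic form and $a_1$ is a linear form, and all bounds, including those on $\phi_3$ and $a_1$, are independent of $Y$. The odd terms integrate to zero, so Laplace's method gives $R_t=1+O(t)$ as $t\to0$, uniformly in $Y$. This proves the lemma for $t\le t_0$, with some $t_0>0$.

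For $t\ge t_0$, the lower bound holds because $t^{\dim H/2}R_t$ is non-decreasing in $t$. For the upper bound, use $C|Z|\le C^2t+\phi/2t$ and then $\phi\ge c|z|^2/(1+|z|)$. This bounds $R_t$ by $e^{C^2t}$ times a polynomial in $\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
The unitary representation of $K$ on $\cH_t$ is continuous, so its $K$-finite vectors are dense. Such a vector restricts to a representative function on $X$, and a holomorphic function on $X^\C$ is determined by its restriction to $X$. Together with (2.3), this proves (i).

Since $\langle e^{iY}v,v\rangle\ge0$, statement (ii) follows from (2.6) and Lemma 3.1. By (ii), the quotient $|D_{t,\lambda}v|^2/\langle D_{2t,\lambda}v,v\rangle$ lies between $e^{-4Ct}$ and $e^{4Ct}$. Now (2.3) gives the inequalities in (iii). The range of $B_t$ is closed and contains all representative functions on $X$, so it is $L^2(X)$.
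\end{proof}

\section{The obstruction at large highest weights}

For $\xi\in\fk$, let $\fk_\xi$ be its centralizer. Let $\fn_\xi$ and $\fn_\xi^-$ be the sums of the eigenspaces of $A_\xi$ with positive and with negative eigenvalues. Give $\fn_\xi^-$ the hermitian product $(w,w')=\langle|A_\xi|w,w'\rangle$, with norm $\|\cdot\|$. Write $Z^-$ for the $\fn_\xi^-$-component of $Z\in\fk^\C$. Define $\rho_\xi$ in the centre of $\fk_\xi$ by $\langle\rho_\xi,Z\rangle=\frac12\tr(A_Z|\fn_\xi)$.

Each $p\in\cP_K$ has a unique Iwasawa decomposition $p=u^*e^{i\Lambda_\xi(p)}u$ with $u\in\exp\fn_\xi$ and $\Lambda_\xi(p)\in\fk_\xi$. Put
\[
\beta_\xi(p)=\langle\xi,\Lambda_\xi(p)\rangle,\qquad\tau_\xi(p)=\langle\rho_\xi,\Lambda_\xi(p)\rangle .
\]
If $\hat\xi$ is a highest weight, let $v_\xi\in V_{\hat\xi}$ be a unit eigenvector of $i\xi$ for its largest eigenvalue $|\xi|^2$. Then $\beta_\xi(p)=\log\langle pv_\xi,v_\xi\rangle$, and $|wv_\xi|=\|w\|$ for $w\in\fn_\xi^-$. On each open face of a chamber, $\beta_\xi$ is linear in $\xi$. It follows that, for every $\xi$, the function $\beta_\xi$ is convex along geodesics. It also follows that, for $Z\in\fk$ and $\omega\in\fn_\xi^-$, up to terms of order three,
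\[
\beta_\xi\big((e^\omega)^*e^{iZ}e^\omega\big)=\langle\xi,Z\rangle+\tfrac12\|Z^-\|^2+2\operatorname{Re}(\omega,iZ^-)+\|\omega\|^2+\cdots. \tag{4.1}
\]

Now let $\xi\in\fp$, and put $\fh_\xi=\fh\cap\fk_\xi$. Since $QA_\xi Q=0$, we have $\|Z^-\|^2=\frac12\langle|A_\xi|Z,Z\rangle$ for all $Z\in\fh^\C$. So the map $Z\mapsto Z^-$ on $\fh^\C$ has kernel $\fh_\xi^\C$. Let $W_\xi\subset\fn_\xi^-$ be the orthogonal complement of its image; this is the symplectic slice. Then $\fn_\xi^-\cong(\fh/\fh_\xi)^\C\oplus W_\xi$, while $\fn_\xi^-\cong\fk/\fk_\xi$ as real $\fh_\xi$-modules. Writing $\Sigma_\xi=\fp\ominus[\fh,\xi]$ for the slice representation at $\xi$, we conclude that
\[
\Sigma_\xi\cong(\fk_\xi\ominus\fh_\xi)\oplus W_\xi,\qquad\langle\rho_\xi,Z\rangle=-\tfrac12\tr(A_Z|W_\xi)\quad(Z\in\fh_\xi). \tag{4.2}
\]

Call a non-zero $\xi\in\fp$ \emph{regular} if $\fm=\fh_\xi$ has the least possible dimension and $[\fk_\xi,\fk_\xi]\subset\fm$. Then $\fm$ acts trivially on $\Sigma_\xi$, and $\fk_\xi=\fm\oplus\fa$ with $\fa$ central and orthogonal to $\fm$. By (4.2), both $\xi$ and $\rho_\xi$ lie in $\fa$. Hence $\beta_\xi$ and $\tau_\xi$ are invariant under $M^\C$, where $M$ is the connected group with Lie algebra $\fm$.

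On $\fh\ominus\fm$, the function $\beta_\xi(e^{iZ})$ is convex along rays and has a non-degenerate minimum at $0$. So, with $d=\dim H/M$, Laplace's method defines a number $b(\xi)$ by
\[
\int_{\fh\ominus\fm}e^{-s\beta_\xi(e^{iZ})-\tau_\xi(e^{iZ})}J_{H/M}(Z)\,dZ=\const\cdot s^{-d/2}\Big(1+\frac{b(\xi)}s+O(s^{-2})\Big) \tag{4.3}
\]
as $s\to\infty$. We call the coefficient of $1/s$ in such an expansion the \emph{Laplace coefficient} of the integral. It is a smooth function of the $4$-jet of the phase and the $2$-jet of the amplitude at the minimum. The function $b$ is $\Ad(H)$-invariant and homogeneous of degree $-1$.

Call a regular $\xi$ \emph{integral} if $\hat\xi$ is a highest weight and the stabilizer $H_\xi$ fixes $v_\xi$. Let $\rho_M$ be half the sum of the positive roots of $M$.

\begin{stmt}{Proposition 4.4}
Let $\xi$ be regular and integral, and put $\lambda=k\hat\xi$. For large $k$ there are unit vectors $e_k\in V_\lambda^H$ such that, for each $t>0$,
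\[
e^{-t(|\lambda+\rho|^2-|\rho_M|^2)/2}D_{t,\lambda}e_k=\Big(1-\frac{b(\xi)}k\Big)e_k+o(1/k).
\]
\end{stmt}

Two lemmas prepare for the proof.

\begin{stmt}{Lemma 4.5}
The regular set is open, $b$ is continuous on it, and the positive multiples of integral elements are dense in it.
\end{stmt}

\begin{proof}
For any $\xi$, the map $(S,Y')\mapsto\Ad(e^S)Y'$ from $(\fk\ominus\fk_\xi)\times\fk_\xi$ to $\fk$ is $K_\xi$-equivariant and is a local diffeomorphism at $(0,\xi)$. We call its inverse \emph{block diagonalization} at $\xi$.

Let $\xi$ be regular. Every nearby point of $\fp$ is $H$-conjugate to a nearby point $Y$ of $\fp^M$. For such $Y$, both $S$ and $Y'$ commute with $\fm$. So $Y'$ is central in $\fk_\xi$ and orthogonal to $\fm$, that is, $Y'\in\fa$. Thus $\fk_Y=\Ad(e^S)\fk_\xi$ and $\fh_Y=\fm$. Hence $Y$ is regular, and the data in (4.3) depend smoothly on $Y$.

The differential of $Y\mapsto Y'$ at $\xi$ is the orthogonal projection $\fp^M\to\fa$, which is onto. The space $\fa$ is spanned by weights, being the orthogonal complement of the Lie algebra of a subtorus. So the points $Y$ for which a positive multiple of $\hat Y$ is a highest weight are dense. For such a multiple, $H_Y$ acts on the line of $v_Y$ by a character that is trivial on $M$. A further multiple is therefore integral.
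\end{proof}

\begin{stmt}{Lemma 4.6}
For fixed $t$, as $s\to\infty$, locally uniformly in the regular element $\xi$,
\[
R_t(s\xi)=e^{t|\rho_M|^2/2}\Big(1+\frac{t\,b(\xi)}s+O(s^{-2})\Big).
\]
\end{stmt}

\begin{proof}
Put $Y=s\xi$. The integral (2.5) is an integral over $\cP_H$. Apply Lemma 2.1 to the pair $(H,M)$, and write the points of $\cP_H$ as $e^{iS/2}e^{iZ}e^{iS/2}$ with $S\in\fm$ and $Z\in\fh\ominus\fm$. The volume element is $J_M(S)J_{H/M}(Z)\,dS\,dZ$, and the element $Y_Z$ in (2.5) is replaced by a conjugate of $(Y+S)_Z$.

We have $Y+S\perp Z$ and $|Y+S|^2=|Y|^2+|S|^2$. For $|S|\le s^{1/4}$ we also have $\langle f(A_{Y+S})Z,Z\rangle\ge cs|Z|^2$. The amplitude is at most $e^{C(|S|+|Z|)}$, and $\det F_Y$ grows polynomially. By (3.3), we may therefore restrict the integral to $|S|\le s^{1/4}$ and $|Z|\le1$. The error is smaller than any power of $1/s$.

In this region write $e^{iZ}=u^*e^{i\Lambda}u$ with $\Lambda=\Lambda_\fa+\Lambda_\fm\in\fa\oplus\fm$. The exponential of $i(Y+S)_Z$ is conjugate to
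\[
e^{i(Y+S)/2}e^{iZ}e^{i(Y+S)/2}=u_1^*\,e^{i(Y+\Lambda_\fa)}e^{iS/2}e^{i\Lambda_\fm}e^{iS/2}\,u_1,
\]
where $u_1=e^{-i(Y+S)/2}ue^{i(Y+S)/2}=1+O(e^{-cs})$. The map $e^{iY}\mapsto\hat Y$ does not increase distances. So, up to conjugation and an error $O(e^{-cs})$, we may replace $(Y+S)_Z$ by
\[
Y'=Y+\Lambda_\fa+S',\qquad\text{where}\quad e^{iS'}=e^{i\Lambda_\fm/2}e^{iS}e^{i\Lambda_\fm/2}.
\]
The map $S\mapsto S'$ comes from an isometry of $\cP_M$. It preserves $J_M(S)\,dS$ and changes $|S|$ by a bounded amount. Moreover,
\begin{gather*}
|Y'|^2-|Y|^2=2s\beta_\xi(e^{iZ})+|\Lambda_\fa|^2+|S'|^2,\\
\Big(\frac{J_K(Y)}{J_K(Y')}\Big)^{1/2}=J_M(S')^{-1/2}e^{-\tau_\xi(e^{iZ})}\,\frac{\det(A_{Y'}|\fn_\xi)}{\det(A_Y|\fn_\xi)}\,\big(1+O(e^{-cs})\big).
\end{gather*}
The quotient of determinants is a polynomial in $S'/s$ with bounded coefficients. Its constant term is
\[
a_s(Z)=\det(A_{\xi+\Lambda_\fa/s}|\fn_\xi)/\det(A_\xi|\fn_\xi),
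\]
and its linear term integrates to zero. By (2.4) for the trivial representation of $M$, the integral over $S'$ equals
\[
(2\pi t)^{\dim M/2}e^{t|\rho_M|^2/2}\big(a_s(Z)+O(s^{-2})\big).
\]

It remains to evaluate
\[
\frac{(\det F_Y)^{1/2}}{(2\pi t)^{d/2}}\int_{|Z|\le1}e^{-\frac st(\beta_\xi+|\Lambda_\fa|^2/2s)}\,\big(a_s+O(s^{-2})\big)\,e^{-\tau_\xi}J_{H/M}\,dZ .
\]
The phase $\beta_\xi+|\Lambda_\fa|^2/2s$ and the amplitude $a_se^{-\tau_\xi}J_{H/M}$ depend smoothly on $1/s$, and at $1/s=0$ they are those of (4.3). The phase has its minimum at $Z=0$, where the amplitude is $1$. The differential of $\Lambda$ at $0$ is the orthogonal projection $\mathrm{pr}$ onto $\fk_\xi$. So $s$ times the Hessian of the phase is
\[
\tfrac12\langle|A_Y|Z,Z\rangle+|\mathrm{pr}\,Z|^2=\langle F_YZ,Z\rangle+O(e^{-cs})|Z|^2 .
\]
Since $F_Y$ is the identity on $\fm$, the leading Laplace term cancels the prefactor. The expression therefore equals $1+(t/s)\big(b(\xi)+O(1/s)\big)+O(s^{-2})$.
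\end{proof}

\begin{proof}[Proof of Proposition 4.4]
Realize $V_\lambda$ inside $V_{\hat\xi}^{\otimes k}$, and let $\Pi$ be the projection onto the $H$-fixed vectors. Then
\[
|\Pi v_\xi^{\otimes k}|^2=\int_{H/H_\xi}\langle hv_\xi,v_\xi\rangle^k\,dh .
\]
The function $\langle hv_\xi,v_\xi\rangle$ has modulus less than $1$ away from the base point. At $h=e^Z$ it equals $\exp(-\frac12\|Z^-\|^2+O(|Z|^3))$, because $\xi\perp\fh$. So the integral is asymptotic to $ck^{-d/2}$. Let $e_k$ be the unit vector in the direction of $\Pi v_\xi^{\otimes k}$. By (2.6),
\[
d\mu_k=e^{-t|\lambda+\rho|^2/2}\langle e^{iY}e_k,e_k\rangle R_t(Y)w_t(Y)\,dY
\]
is a probability measure on $\fp$.

We claim that, for every neighbourhood $\Omega$ of $\Ad(H)\xi$, the set where $Y/tk\notin\Omega$ has $\mu_k$-measure $O(e^{-ck})$. Put
\[
\vartheta(Y)=e^{-\langle\hat\xi,\hat Y\rangle}\max_{h\in H}\langle e^{iY}hv_\xi,hv_\xi\rangle\le1 .
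\]
The triangle inequality gives
\[
\langle e^{iY}e_k,e_k\rangle=|e^{iY/2}e_k|^2\le Ck^{d/2}\vartheta(Y)^ke^{\langle\lambda,\hat Y\rangle}.
\]
Also $J(Y)^{1/2}\le C(1+|Y|)^Ce^{\langle\rho,\hat Y\rangle}$, and $R_t$ is bounded. So the density of $\mu_k$ is at most
\[
Ck^{d/2}(1+|Y|)^C\,\vartheta(Y)^k\,e^{-|\hat Y-t(\lambda+\rho)|^2/2t}.
\]
For any $\delta>0$, this disposes of the region $|\hat Y-tk\hat\xi|\ge\delta k$.

In the remaining region, take $\delta$ small and suppose that $Y/tk\notin\Omega$. Write $Y=\Ad(x)\hat Y$ and $\xi'=\Ad(x)\hat\xi$. Then $\xi'$ stays at a positive distance from $\Ad(H)\xi$, so $|\langle hv_\xi,v_{\xi'}\rangle|^2\le1-c$ for all $h\in H$. Every weight $\mu\ne\hat\xi$ of $V_{\hat\xi}$ satisfies $\langle\hat\xi-\mu,\hat Y\rangle\ge ck$, because $\hat\xi-\mu$ involves a simple root that is not orthogonal to $\hat\xi$. Hence $\vartheta(Y)\le1-c+e^{-ck}$, and the claim follows.

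Put $\theta=e^{t|\rho_M|^2/2}/R_t$. This function is bounded by Lemma 3.1. By (2.6), the operator $E$ on the left side of the proposition satisfies
\[
\langle Ev,v'\rangle=e^{-t|\lambda+\rho|^2/2}\int\langle e^{iY}v,v'\rangle\,\theta R_tw_t\,dY .
\]
The Cauchy--Schwarz inequality and (2.6) give
\[
\big|Ee_k-(1-b(\xi)/k)e_k\big|^2\le\int\big|\theta-1+b(\xi)/k\big|^2\,d\mu_k .
\]
By Lemma 4.6, we have $\theta(tk\xi')=1-b(\xi')/k+O(k^{-2})$ for $\xi'$ near $\Ad(H)\xi$. The claim and the continuity of $b$ show that the right side is $o(k^{-2})$.
\end{proof}

\begin{stmt}{Corollary 4.7}
If condition {\rm(i)} of Theorem {\rm1.6} holds, then $b$ vanishes identically.
\end{stmt}

\begin{proof}
By (2.3), there is a constant $c$ such that $|D_{t,\lambda}v|^2=c\langle D_{2t,\lambda}v,v\rangle$ for all but finitely many $\lambda$ and all $v\in V_\lambda^H$. Let $\xi$ be integral, and take $v=e_k$. Proposition 4.4, applied to $t$ and to $2t$, gives
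\[
1-2b(\xi)/k=c\,(1-b(\xi)/k)+o(1/k).
\]
Hence $c=1$ and $b(\xi)=0$. Lemma 4.5 completes the proof.
\end{proof}

\section{The passage to a slice}

Fix any $\xi\in\fp$. Put $\fl=\fk_\xi$, $\fg=\fh_\xi$ and $W=W_\xi$, and let $L$ and $G$ be the connected groups with Lie algebras $\fl$ and $\fg$. For $\nu\in\fl$, we form $\fn_\nu$, $\rho_\nu$, $\Lambda_\nu$, $\beta_\nu$ and $\tau_\nu$ inside $L$. Let $\nu\in\fl$ be non-zero, let $w\in W$, and let $\fm$ be their common stabilizer in $\fg$. We call $(\nu,w)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\langle\nu,Z\rangle+(A_Zw,w)=0$ for all $Z\in\fg$;
\item[(b)] $\dim\fm$ is the least dimension of an isotropy algebra of $\fg$ on $\Sigma_\xi$;
\item[(c)] $[\fl_\nu,\fl_\nu]\subset\fm$.
\end{itemize}
For an admissible pair consider
\[
I(s)=\int_{G^\C/M^\C}e^{-s(\beta_\nu(h^*h)+\|hw\|^2-\|w\|^2)}\,e^{-\tau_\nu(h^*h)}\,|{\det}_Wh|\,dh. \tag{5.1}
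\]
The proof below shows that the integrand is invariant under $M^\C$. By (2.2), this is an integral over $\fg\ominus\fm$. By (a), its phase is critical at $0$, with positive definite Hessian $\frac12\langle|A_\nu|Z,Z\rangle+\|A_Zw\|^2$. The phase is also convex along rays. Let $b(\nu,w)$ be the Laplace coefficient of $I$.

\begin{stmt}{Proposition 5.2}
If $(\nu,w)$ is admissible, there are regular elements $\xi_\epsilon\in\fp$ such that $\epsilon^2b(\xi_\epsilon)\to b(\nu,w)$ as $\epsilon\to0$.
\end{stmt}

\begin{proof}
Put $S=w+\bar w\in\fk\ominus\fl$, where the bar denotes conjugation with respect to $\fk$. The $\fn_\xi^-$-component of $[S,\xi]$ is $-i|A_\xi|w$. Since $w\in W$, it follows that $[S,\xi]\in\fp$. For $Z\in\fl$ it also follows that
\[
\tfrac12\langle[S,[S,\xi]],Z\rangle=\tfrac12\langle[S,\xi],[Z,S]\rangle=(A_Zw,w).
\]
By (a), the $\fl$-component of $\nu+\frac12[S,[S,\xi]]$ lies in $\fl\ominus\fg$, which is the projection of $\fp$ to $\fl$. Choose $Y\in\fp^M$ with the same $\fl$-component, and put
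\[
\xi_\epsilon=\xi+\epsilon[S,\xi]+\epsilon^2Y\in\fp^M .
\]

Block diagonalization at $\xi$ gives $\xi_\epsilon=\Ad(x_\epsilon)(\xi+\epsilon^2\nu_\epsilon)$, with $x_\epsilon=\exp(\epsilon S+O(\epsilon^2))$, $\nu_\epsilon\in\fl$ and $\nu_0=\nu$. Block diagonalization at $\nu$, inside $L$, gives $\nu_\epsilon=\Ad(l_\epsilon)\nu'_\epsilon$, with $\nu'_\epsilon\in\fl_\nu$ and $l_0=1$. All these elements are smooth in $\epsilon$ and centralize $\fm$. By (c), $\nu'_\epsilon$ is central in $\fl_\nu$. Put $y_\epsilon=x_\epsilon l_\epsilon$. For small $\epsilon\ne0$ we then have $\fk_{\xi_\epsilon}=\Ad(y_\epsilon)\fl_\nu$, whose derived algebra lies in $\fm$.

The map $\Lambda'=\Lambda_{\xi+\epsilon^2\nu'_\epsilon}$ does not depend on the small number $\epsilon\neq0$, and it restricts to $\Lambda_\nu$ on $\cP_L$. We have
\begin{align*}
\beta_{\xi_\epsilon}(p)&=\beta_\xi(x_\epsilon^{-1}px_\epsilon)+\epsilon^2\langle\nu'_\epsilon,\Lambda'(y_\epsilon^{-1}py_\epsilon)\rangle,\\
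\tau_{\xi_\epsilon}(p)&=\langle\rho_\xi+\rho_\nu,\Lambda'(y_\epsilon^{-1}py_\epsilon)\rangle .
\end{align*}

Take $p=h^*e^{i\epsilon Z}h$ with $h\in G^\C$ and $Z\in\fh\ominus\fg$. Write $x_\epsilon=e^\omega q$ with $\omega=\epsilon w+O(\epsilon^2)\in\fn_\xi^-$ and $q\in L^\C\exp\fn_\xi$. For any $q$ in this parabolic subgroup, the substitution $p\mapsto q^*pq$ changes $\beta_\xi$ by a constant. The constant is zero for $q\in G^\C$, since $\xi\perp\fg$. Therefore
\[
\beta_\xi(x_\epsilon^{-1}px_\epsilon)=\beta_\xi\big((e^{h\omega})^*e^{i\epsilon Z}e^{h\omega}\big)-\beta_\xi\big((e^\omega)^*e^\omega\big).
\]
Apply (4.1). The mixed term of order $\epsilon^2$ vanishes because $hw\in W$. Using (4.2) for the amplitude, we obtain
\begin{align*}
\epsilon^{-2}\beta_{\xi_\epsilon}(p)&\longrightarrow\tfrac12\|Z^-\|^2+\beta_\nu(h^*h)+\|hw\|^2-\|w\|^2,\\
e^{-\tau_{\xi_\epsilon}(p)}&\longrightarrow e^{-\tau_\nu(h^*h)}|{\det}_Wh| .
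\end{align*}
The left sides extend smoothly to $\epsilon=0$, so the convergence holds with all derivatives, locally uniformly in $(Z,h)$.

The Hessian of the limiting phase is positive definite transversally to $\fm$. So the same holds for $\beta_{\xi_\epsilon}$ on $\fh$, and hence $\fh_{\xi_\epsilon}=\fm$. By (b) and the density of principal orbits, $\xi_\epsilon$ is regular. The functions $\beta_{\xi_\epsilon}$ and $\tau_{\xi_\epsilon}$ are then invariant under $M^\C$, and so are the limits.

Finally, use (2.2) and the fibration $H^\C/M^\C\to H^\C/G^\C$. They turn (4.3) for $\xi_\epsilon$ into a constant multiple of
\[
\int_{\fh\ominus\fg}\int_{G^\C/M^\C}e^{-s\beta_{\xi_\epsilon}(p)-\tau_{\xi_\epsilon}(p)}J_{H/G}(\epsilon Z)\,dh\,dZ .
\]
With respect to the parameter $s\epsilon^2$, its Laplace coefficient is $\epsilon^2b(\xi_\epsilon)$. The phase and amplitude converge to those of the product of (5.1) with a Gaussian integral in $Z$. The Gaussian factor has Laplace coefficient zero, and the assertion follows.
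\end{proof}

\section{Three slices with non-zero obstruction}

We keep the notation of Section 5. Write $\fl\ominus\fg=\fc\oplus U$, where $\fc$ is the space of $\fg$-fixed vectors. Thus $\Sigma_\xi\cong\fc\oplus U\oplus W$. \emph{In this section we assume that $\fc$ is central in $\fl$.} The kernel $\fg_0$ of the action of $\fg$ on $\Sigma_\xi$ is an ideal of $\fl$. We get orthogonal decompositions into ideals
\[
\fg=\fg_0\oplus\fg',\qquad\fl=\fc\oplus\fg_0\oplus\fl',\qquad\text{where }\fl'=\fg'\oplus U .
\]
We shall use Stirling's formula in the form
\[
\Gamma(s+r)=\sqrt{2\pi}\,s^{s+r-1/2}e^{-s}\Big(1+\frac{r^2-r+1/6}{2s}+O(s^{-2})\Big). \tag{6.1}
\]
We shall also use an observation of Duflo and Vergne \cite{DV}, valid in any compact Lie algebra $\fk$ and for any $\zeta,Y\in\fk$:
\[
\text{if $\dim\fk_{\zeta+sY}$ is constant for small $s$, then $Y\perp[\fk_\zeta,\fk_\zeta]$.} \tag{6.2}
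\]
To see this, extend $Z\in\fk_\zeta$ to a smooth curve $Z_s\in\fk_{\zeta+sY}$, differentiate $[\zeta+sY,Z_s]=0$, and pair the result with $\fk_\zeta$.

\begin{stmt}{Lemma 6.3}
Suppose that $U=0$. Let $w\in W$ be a unit highest weight vector for $G$, of weight $\varpi\ne0$, and suppose that $\fg_w$ acts trivially on $W\ominus\fg^\C w$. Then $(-\varpi,w)$ is admissible, and $b(-\varpi,w)\ne0$.
\end{stmt}

\begin{proof}
Put $\nu=-\varpi$. Condition (a) holds. Condition (c) holds because $\fl=\fc\oplus\fg$ and $\fm=\fg_w=\fg_\varpi\ominus\R\varpi$. We have
\[
\fg^\C w=\R w\oplus\fg w=\C w\oplus\fn_\nu w .
\]
So $\fm$ acts trivially on the slice at $w$, which gives (b). Furthermore, as an $\fm$-module, $W$ is the sum of $\fn_\nu$ and a trivial module. The form $\frac12\tr(A_Z|W)-\langle\rho_\nu,Z\rangle$ on $\fg_\varpi$ therefore vanishes on $\fm$, and so equals $r\langle\varpi,Z\rangle$ for some $r$. The number $r$ is rational, since twice this form is a weight.

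Modulo $G$ on the left and $M^\C$ on the right, write $h=u\exp(iz\varpi/2|\varpi|^2)$ with $u\in\exp\fn_\nu$ and $z\in\R$. The invariant measure is $du\,dz$. In these coordinates $\beta_\nu(h^*h)=-z$ and $\|hw\|^2=e^z\|uw\|^2$, and the amplitude is $e^{rz}$. Integration over $z$ gives
\[
I(s)=\const\cdot e^ss^{-s-r}\,\Gamma(s+r)\int\|uw\|^{-2(s+r)}\,du .
\]
By the Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{He} for the complex group $G^\C$, the last integral is a constant times
\[
\prod_\alpha\langle(s+r)\varpi-\rho_G,\alpha\rangle^{-1}.
\]
Here $\alpha$ runs over the roots of $G$ with $\langle\alpha,\varpi\rangle>0$, and $\rho_G$ is half the sum of the positive roots.

We have $\rho_G=\rho'-\rho_\nu$, where $\rho'$ is the corresponding half sum for $\fg_\varpi$. The trace on $W$ vanishes on $[\fg,\fg]$, so $\langle r\varpi+\rho_\nu,\alpha\rangle=0$. The product is therefore $\prod_\alpha\langle s\varpi-\rho',\alpha\rangle^{-1}$. The longest element of the Weyl group of $\fg_\varpi$ fixes $\varpi$, permutes these roots and sends $\rho'$ to $-\rho'$. Hence the product is a constant times a power of $s$ times $1+O(s^{-2})$.

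By (6.1), we get $b(\nu,w)=\frac12(r^2-r+\frac16)$. This polynomial has no rational zero.
\end{proof}

\begin{stmt}{Lemma 6.4}
Suppose that $\fl'\cong\mathfrak{su}(2)$ and $\dim\fg'=1$. Let $\nu\in U$ be conjugate to the fundamental weight of $\fl'$. Then $(\nu,0)$ is admissible, and $b(\nu,0)\ne0$.
\end{stmt}

\begin{proof}
Here $\fm=\fg_0$, and (a), (b) and (c) are immediate. Choose $Z\in\fg'$ such that $iZ$ has eigenvalues $\pm1$ on $\C^2$. Since $\rho_\nu=\nu\perp Z$, we have $\beta_\nu(e^{izZ})=\tau_\nu(e^{izZ})=\log\cosh z$. The eigenvalues of $A_Z$ on $\fk^\C$ are integers, so $\gamma=\frac12\tr(A_Z|W)$ is rational. Now
\[
I(s)=\const\int_\R(\cosh z)^{-s-1}e^{\gamma z}\,dz .
\]
From $\log\cosh z=z^2/2-z^4/12+\cdots$ we get
\[
b(\nu,0)=\tfrac14+\tfrac12(\gamma^2-1)=\tfrac14(2\gamma^2-1)\ne0. \qedhere
\]
\end{proof}

\begin{stmt}{Lemma 6.5}
Suppose that $G$ acts trivially on $W$ and transitively on the unit sphere of $U$, and that $m=\dim U\notin\{0,3\}$. Then $(\nu,0)$ is admissible, and $b(\nu,0)\ne0$, for every non-zero $\nu\in U$.
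\end{stmt}

\begin{proof}
Conditions (a) and (b) are clear. All non-zero elements of $U$ have centralizers in $\fl$ of the same dimension, so (6.2) gives (c).

Since $U$ has no fixed vectors and $\fg'$ acts faithfully on it, $\fl'$ is semisimple and $\fg'$ is its own normalizer. So the pair $(\fl',\fg')$ defines a simply connected compact normal homogeneous space $X'$ of dimension $m\ge2$. The number $b(\nu,0)$ is the number $b(\nu)$ of (4.3) for $X'$. The space $X'$ is isotropic, and hence isometric to a symmetric space of rank one \cite[\S8.12]{Wo}. We determine $b(\nu)$ by comparing Proposition 4.4 for $X'$ with an explicit computation of the kind made in \cite{LS15}.

Scale the metric so that, for $|Y|=r$,
\[
r^{m-1}J(Y)=(\sinh r)^{m_1}(\tfrac12\sinh2r)^{m_2},\qquad m_1+m_2=m-1 .
\]
Here $m_2=0$ for spheres, and $m_2=1,3,7$ for projective spaces. Put $\varrho=m_1/2+m_2$. We may assume that $\nu$ is integral. Define $\sigma>0$ by $\sigma^2-\varrho^2=|\lambda+\rho|^2-|\rho|^2$, where $\lambda=k\hat\nu$; then $\sigma/k\to|\nu|$.

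The function $\langle e^{iY}e_k,e_k\rangle$ is the continuation of the normalized radial eigenfunction of the Laplacian with this eigenvalue. It is thus a Jacobi polynomial in $\cosh r$ or $\cosh 2r$. It is also a convex combination of exponentials $e^{jr}$, where the $j$'s are integers. Its top term is $\mathbf c(\sigma)e^{(\sigma-\varrho)r}$, where \cite[Ch.~IV, \S6]{He}
\[
\mathbf c(\sigma)=\const\,\frac{\Gamma(\frac\sigma2)\,\Gamma(\frac\sigma2+\frac12)}{\Gamma(\frac\sigma2+\frac{m_1}4+\frac12)\,\Gamma(\frac\sigma2+\frac{m_1}4+\frac{m_2}2)} .
\]
The lower terms contribute an exponentially small relative error to (1.4). So (6.1) gives
\begin{align*}
\langle D_{t,\lambda}e_k,e_k\rangle
&=\const\cdot\mathbf c(\sigma)\int_0^\infty r^{(m-1)/2}e^{\sigma r-r^2/2t}\,dr\;\big(1+O(\sigma^{-2})\big)\\
&=\const\cdot e^{t\sigma^2/2}\Big(1-\frac N{8\sigma}+O(\sigma^{-2})\Big),
\end{align*}
where $N=m_1^2+2m_1m_2+2m_2^2-2m_1-4m_2$. By Proposition 4.4, $b(\nu)=N/(8|\nu|)$.

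For $m_2=0$ we have $N=(m-1)(m-3)$. For $m_2=1$ we have $N=m_1^2-2$. For $m_2=3$ or $7$ we have $N>0$. Hence $b(\nu)\ne0$.
\end{proof}

\section{The characterization of the groups}

We now prove Theorem 1.6. Plainly (ii) implies (i).

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Call a real representation of a compact Lie algebra \emph{good} if it is isomorphic to the sum of a semisimple ideal and a trivial module. The non-trivial irreducible summands of a good representation are absolutely irreducible and pairwise inequivalent. Hence a submodule that carries an invariant complex structure is trivial.

Condition (iii) says that $\Sigma_0=\fp$ is good. Suppose that it fails. Among the $\xi\in\fp$ for which $\Sigma_\xi$ is not good, choose one with $\dim\fh_\xi$ minimal and, subject to this, with $\dim\fk_\xi$ minimal. We use the notation of Sections 5 and 6.

For $Y\in\fp^G$ and small $s$, the point $\xi+sY$ has the same isotropy algebra and the same slice representation as $\xi$. By minimality, $\dim\fk_{\xi+sY}$ is constant. Then (6.2) gives $\fp^G\perp[\fl,\fl]$. The projection of $\fp^G$ to $\fl$ is $\fc$, so $\fc$ is central in $\fl$, as Section 6 requires. The slice theorem and the minimality of $\dim\fg$ also give the following fact.
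\begin{quote}
$(*)$\quad If $u\in\fc\oplus U\oplus W$ is not fixed by $\fg$, then the slice representation of $\fg_u$ at $u$ is good.
\end{quote}
We shall show that one of Lemmas 6.3, 6.4 and 6.5 applies. Proposition 5.2 then shows that $b$ does not vanish identically, which contradicts Corollary 4.7. Let $\ft_G$ be a Cartan subalgebra of $\fg$.

\smallskip
\emph{Case 1: $W$ is non-trivial and $U=0$.} Choose a unit highest weight vector $w\in W$ of non-zero weight. The slice at $w$ contains the complex $\fg_w$-module $W\ominus\fg^\C w$, which is trivial by $(*)$. So Lemma 6.3 applies.

\smallskip
\emph{Case 2: $W$ is non-trivial and $U\ne0$.} For non-zero $u\in U$, the slice at $u$ contains $W$. By $(*)$, the algebra $\fg_u$ acts trivially on $W$. If $\theta$ is a weight of $U^\C$, then $\ker\theta\subset\ft_G$ fixes some non-zero $u\in U$. So all weights of $W$ are multiples of $\theta$.

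Since $W$ has a non-zero weight, $U^\C$ has no zero weight, and all weights of $U^\C$ and $W$ are proportional. Thus $\fg'$ has rank one, and so has $\fl'=\fg'\oplus U$. As $\fl'\neq\fg'$, we get $\fl'\cong\mathfrak{su}(2)$ and $\dim\fg'=1$. So Lemma 6.4 applies.

\smallskip
\emph{Case 3: $W$ is trivial.} Then $U$ is not good. In particular, $U\ne0$, and $U$ is not the standard representation $\R^3$ of $\mathfrak{so}(3)$. To apply Lemma 6.5, it suffices to show that $G$ is transitive on the unit sphere of $U$.

Suppose first that $\ft_G$ fixes no non-zero vector of $U$. In a good representation, every isotropy algebra has maximal rank. By $(*)$, the conjugacy class of the Cartan subalgebras of $\fg_u$ is therefore locally constant on $U\setminus\{0\}$, and hence constant. Let $\theta$ be a weight of $U^\C$. Then $\ker\theta$ is a Cartan subalgebra of some $\fg_u$, so every vector of $U$ is conjugate to a vector fixed by $\ker\theta$. The weights of $U^\C$ are roots of $\fl$ relative to the Cartan subalgebra $\fc\oplus\ft_G$. So the vectors fixed by $\ker\theta$ form a plane, which $\exp\ft_G$ rotates. This proves transitivity.

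Suppose now that $\ft_G$ fixes a non-zero $u\in U$. By $(*)$, as a $\fg_u$-module, $U$ is the sum of $\fg/\fg_u$, an ideal of $\fg_u$ and a trivial module. So the non-zero weights of $U^\C$ are roots of $\fg$, each of multiplicity one. Every irreducible summand of $U$ is therefore a representation of one simple ideal of $\fg$, and its highest weight is the highest root or the highest short root. Different summands belong to different ideals, since all short roots of the ideal occur as weights.

If there were at least two summands, each would lie in the slice at a vector of another one, and this vector would be fixed by the ideal in question. By $(*)$, all summands would be adjoint representations, and $U$ would be good. Hence $U$ is irreducible and is not an adjoint representation. The possibilities are:
\begin{itemize}
\item $\R^{2j+1}$ for $\mathfrak{so}(2j+1)$ with $j\ge2$, and $\R^7$ for $\mathfrak g_2$;
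\item the traceless hermitian $j\times j$ matrices over the quaternions, for $\mathfrak{sp}(j)$ with $j\ge3$;
\item the traceless hermitian $3\times3$ matrices over the octonions, for $\mathfrak f_4$.
\end{itemize}
In the first item, $G$ is transitive on the sphere. In the other two, consider a diagonal matrix with one double eigenvalue and otherwise simple eigenvalues. The slice there contains the representation $\R^5$ of $\mathfrak{sp}(2)$ or $\R^9$ of $\mathfrak{so}(9)$, respectively. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(iv)}]
Write $\fh=\fh_0\oplus\bigoplus_j\fh_j$ and $\fp=\fp_0\oplus\bigoplus_j\fp_j$. Here $\fh_0$ acts trivially on $\fp$, the module $\fp_0$ is trivial, and $\fp_j$ is the adjoint module of the simple ideal $\fh_j$. Put $\fk_j=\fh_j\oplus\fp_j$.

For $i\ne j$, the module $\fh_i\otimes\fh_j$ does not occur in $\fk$, so $[\fk_i,\fk_j]=0$. An element of $\fp_0$ acts on $\fp_j$ by a skew operator commuting with $\fh_j$, and hence by zero. Thus $\fk=\fh_0\oplus\fp_0\oplus\bigoplus_j\fk_j$ is an orthogonal sum of ideals.

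Let $\iota\colon\fh_j\to\fp_j$ be an equivariant isometry. Every invariant $3$-form on $\fh_j$ is a multiple of the Cartan form. Hence $[\iota Z,\iota Z']=[Z,Z']+a\,\iota[Z,Z']$ for some real $a$, and so
\[
\fk_j\cong\fh_j\otimes\R[x]/(x^2-ax-1)\cong\fh_j\oplus\fh_j,
\]
with $\fh_j$ embedded diagonally. The corresponding local factor of $X$ is a group whose metric is invariant under left and right translations. The ideal $\fp_0$ also contributes a group with a bi-invariant metric.
\end{proof}

\begin{proof}[Proof that {\rm(iv)} implies {\rm(ii)}]
Let $X$ be locally isometric to the compact group $K_1$, and let $\rho_1$ be half the sum of the positive roots of $K_1$. By analyticity, $J$ agrees with $J_{K_1}$. So $J^{1/2}$ is an entire function of exponential type.

Let $\Phi$ be a representative function. Then $\int_\fp\Phi(xe^{iY})w_t(Y)\,dY$ is an entire function of $t$. Its Taylor coefficients at $t=0$ are obtained by applying to $\Phi$ differential operators that are determined by the local Riemannian geometry. On $K_1$, representative functions realize all jets. So (2.4) shows that these operators are the Taylor coefficients of $e^{t(|\rho_1|^2-\Delta)/2}$, where $\Delta\le0$ is the Laplacian. The same then holds on $X$, and
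\[
D_{t,\lambda}=e^{t(|\rho_1|^2+|\lambda+\rho|^2-|\rho|^2)/2}. \tag{7.1}
\]
Hence $D_{t,\lambda}^2=D_{2t,\lambda}$, and $B_t$ is unitary by (2.3).
\end{proof}

\section{Relationship with the field of quantum Hilbert spaces}

Let $X$ be simply connected. Lempert and Sz\H oke \cite[Theorem 11.1.1]{LS14} make the half-form Hilbert spaces into an analytic field over the upper half plane. Up to a scalar factor in the norm, the fibre at $s$ is $\cH_t$ with $t=\operatorname{Im}s$.

Let $P_\lambda(s)$ be the operator that expresses the inner product at $s$, on the isotypical summand for $\lambda$, in terms of a fixed inner product. Their criterion \cite[Theorem 9.2.1]{LS14} says that the field is projectively flat if and only if $\bar\partial(P_\lambda^{-1}\partial P_\lambda)$ is a scalar form that does not depend on $\lambda$. The following result was proved in \cite{Sz17} for irreducible symmetric spaces.

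\begin{stmt}{Corollary 8.1}
The half-form corrected field of quantum Hilbert spaces of a simply connected compact normal homogeneous space is projectively flat if and only if the space is isometric to a compact Lie group with a bi-invariant metric.
\end{stmt}

\begin{proof}
By (2.3), the criterion says that $\frac d{dt}\big(D_{t,\lambda}^{-1}\frac d{dt}D_{t,\lambda}\big)$ is a scalar function of $t$ that does not depend on $\lambda$. For groups this follows from (7.1); see also \cite[Theorem 11.3.1]{LS14}.

Conversely, suppose that the criterion holds. Integrating twice and using $D_{t,\lambda}\to1$ as $t\to0$, we get $D_{t,\lambda}=a(t)e^{tT_\lambda}$. Here $a$ is a scalar function independent of $\lambda$, and the operators $T_\lambda$ do not depend on $t$. Then $D_{t,\lambda}^2=a(t)^2a(2t)^{-1}D_{2t,\lambda}$ for all $\lambda$, so $B_t$ is a multiple of a unitary map. By Theorem 1.6, the space $X$ is locally isometric to a group with a bi-invariant metric. Being compact and simply connected, it is isometric to one.
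\end{proof}

\end{document}
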